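\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{A note on Mohan Kumar's cancellation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Suslin proved that, over an affine algebra of dimension $d$ over an
algebraically closed field, stably isomorphic projective modules of
rank at least $d$ are isomorphic \cite{sus1}. In characteristic zero,
Mohan Kumar \cite{MK} extended this to reflexive modules of finite
homological dimension which fail to be locally free at only finitely
many points (Theorem \ref{main} below). His proof constructs two
one-parameter families of modules and shows that they are constant by
Quillen's local-global theorem \cite{Q76}. It also quotes Bass'
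cancellation theorem \cite{Bass} and Suslin's theorem on stably free
modules \cite{sus2}. We know of no later proof. General cancellation
theorems such as Baidya's \cite{Bai} require local free summands, which
these modules need not have.

This note gives a proof which uses none of these theorems. One
triangular automorphism replaces both families and Quillen's theorem.
The argument then needs neither a domain nor a reflexive module, so we
can pass to a hypersurface and use induction on the dimension in place
of the theorems of Bass and Suslin. Only textbook commutative algebra
remains, and Suslin's cancellation theorem in characteristic zero is
proved along the way.

The plan of moving a unimodular element to the form $(b^n,m)$, with $m$
part of a basis modulo $b$, is taken from \cite{sus1} and \cite{MK}.
Lemma \ref{power} is due to Suslin for projective modules
\cite[Lemma 2]{sus1} and to Mohan Kumar for torsion-free modules over a
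domain \cite[Lemma 3]{MK}. Our proof of it adapts the use of Whitehead's
lemma in Suslin's $n!$ theorem on unimodular rows (\cite{sus2}; see
\cite[III.4]{Lam}). Lemma \ref{general} is the usual Bertini-type
dimension count.

The last section is independent of the proof. It shows that finite
homological dimension cannot be omitted, a point left open in \cite{MK}.

\section{A direct proof of cancellation}
Rings are commutative and noetherian, modules are finitely generated,
and $k$ is an algebraically closed field of characteristic zero. An
$R$-module $M$ is {\em cancellative} if $R^r\oplus M\cong R^r\oplus N$
always implies $M\cong N$.

\begin{thm}[Mohan Kumar]\label{main}
Over an affine $k$-domain $R$, a reflexive module is cancellative if it
has finite homological dimension, has rank at least $\dim R$, and is
locally free away from finitely many closed points.
\end{thm}

For the induction we use a more general statement.

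\begin{thm}\label{strong}
Let $n\geq 1$ and let $R$ be an affine $k$-algebra with $\dim R\leq n$.
Suppose that $M$ has a finite resolution by projective $R$-modules of
constant rank, and that $M_\m\cong R_\m^n$ for all but finitely many
maximal ideals $\m$. Then $M$ is cancellative.
\end{thm}

Projective modules over a domain have constant rank, so this contains
Theorem \ref{main}, apart from the trivial case of rank zero, where $R$
is a field.

For $a\in R$ and $m\in M$, put
$$O(m)=\{\phi(m)\mid \phi\in\Hom(M,R)\},\qquad
C(a,m)=(R\oplus M)/R(a,m).$$
The element $(a,m)$ is {\em unimodular}, that is, some linear form takes
it to $1$, exactly when $aR+O(m)=R$. The automorphisms
$(x,y)\mapsto(x,y+xm')$ and $(x,y)\mapsto(x+\phi(y),y)$ of $R\oplus M$
preserve unimodularity and give
\begin{equation}\label{moves}
C(a,m)\cong C(a,m+am')\cong C(a+c,m)\qquad(m'\in M,\ c\in O(m)).
\end{equation}

\begin{lem}\label{general}
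Let $R,M$ be as in Theorem \ref{strong} and let $(a,m)$ be unimodular.
Then, for some $m'\in M$, only finitely many maximal ideals contain
$O(m+am')$.
\end{lem}

\noindent{\bf Proof:} Let $U$ be the cofinite set of maximal ideals at
which $M$ is free of rank $n$. For $\m\in U$ and $y\in M$, we have
$O(y)\subset\m$ if and only if $y\in\m M$. Choose generators
$y_1,\ldots,y_r$ of $M$ and consider the closed subset
$$Z=\Big\{(\m,t)\in U\times k^r\ \Big|\ m+a\sum t_iy_i\in\m M\Big\}.$$
If $a\in\m$, its fibre over $\m$ is empty, by unimodularity. Otherwise
the fibre is an affine space of dimension $r-n$, since the $ay_i$ span
$M/\m M\cong k^n$. Hence $\dim Z\leq\dim R+r-n\leq r$, and the fibre of
$Z$ over a general $t\in k^r$ is finite or empty. Take
$m'=\sum t_iy_i$. \qed

\begin{lem}\label{power}
Let $R$ be any ring, $b\in R$, and $u:R^n\to M$ a homomorphism which is
an isomorphism at every maximal ideal containing $b$. Then
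$C(b^n,u(e_1))\cong M$.
\end{lem}

\noindent{\bf Proof:} Let $D=\diag(b^n,1,\ldots,1)$ and consider the two
maps
$$(D,u),\ (b,u):R^n\longrightarrow R^n\oplus M.$$
The cokernel of the first is $C(b^n,u(e_1))$, because the relations
$(e_i,u(e_i))$ for $i\geq2$ eliminate $e_2,\ldots,e_n$. The cokernel of
the second is isomorphic to $M$ by $(x,y)\mapsto u(x)-by$. Indeed, this
is clear if either $b$ or $u$ is invertible, and one of them is
invertible at each maximal ideal. So it suffices to find an automorphism
of $R^n\oplus M$ carrying one map to the other.

Let $J$ be the annihilator of the cokernel of
$$\Hom(M,R^n)\longrightarrow\Hom(R^n,R^n),\qquad v\mapsto vu.$$
This cokernel vanishes at the maximal ideals containing $b$, so $b$ is a
unit modulo $J$. Over $R/J$, the matrix $b^{-1}D$ is diagonal of
determinant $1$, and hence a product of elementary
matrices.\footnote{This is Whitehead's lemma. It follows from
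$\diag(c,c^{-1})=w(c)w(-1)$, where
$w(c)=e_{12}(c)e_{21}(-c^{-1})e_{12}(c)$.} Lifting the factors, we get
$g\in GL_n(R)$ with $D\equiv bg\pmod J$. By the definition of $J$,
$$D=bg+vu\quad\mbox{for some } v:M\to R^n.$$
The automorphism $(x,y)\mapsto(gx+v(y),y)$ carries $(b,u)$ to $(D,u)$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{strong}:} We use induction on
$\dim R$, for all $n$ at once, starting with the zero ring. The modules
$R^j\oplus M$ satisfy the hypotheses with $n+j$ in place of $n$, so it
is enough to cancel one copy of $R$. If $R\oplus N\cong R\oplus M$, the
image $(a,m)$ of $(1,0)$ is unimodular and $N\cong C(a,m)$. By Lemma
\ref{general} and (\ref{moves}), we may assume that only finitely many
maximal ideals contain $I=O(m)$.

Then $R/I$ is a finite product of artinian local rings with residue
field $k$. In each of them $a=\lambda(1+\epsilon)$, with
$\lambda\in k^*$ and $\epsilon$ nilpotent. Taking a root of $\lambda$
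and using the binomial series, we see that $a$ is an $n^{\rm th}$ power
modulo $I$.

Let $S$ be a finite set of maximal ideals which includes those
containing $I$, those at which $M$ is not free of rank $n$, and one
containing each minimal prime. Projective modules of constant rank over
a semilocal ring are free. So there is an $f\in R$, lying in no member
of $S$, such that all the projective modules in the given resolution of
$M$ become free over $R_f$. The ideals $I$, $fR$ and the members of $S$
not containing $I$ are pairwise comaximal. By the Chinese remainder
theorem, choose $b\in R$ with $b^n\equiv a\pmod I$ and $b\equiv1$ modulo
each of the other ideals. Then $b$ lies in no member of $S$, and
$N\cong C(b^n,m)$ by (\ref{moves}).

Let a bar denote reduction modulo $b$. Since $b$ lies in no minimal
prime, $\dim\bar R<\dim R$. At each maximal ideal containing $b$, the
module $M$ is free of rank $n$, so its resolution splits there. The
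resolution therefore stays exact modulo $b$, and its terms become free
because $\bar f$ is a unit. Thus $\bar M$ is projective of rank $n$ with
a finite free resolution, and so it is stably free. As $I+bR=R$, the
element $\bar m$ is unimodular. Hence
$$\bar M=\bar R\bar m\oplus Q,$$
with $Q$ stably free of rank $n-1\geq\dim\bar R$. If $n=1$, then $Q=0$.
Otherwise $\bar R^{n-1}$ is cancellative by induction. In both cases $Q$
is free, so $\bar m$ is the first element of a basis of $\bar M$.

Lift this basis to a map $u:R^n\to M$ with $u(e_1)=m$. At a maximal
ideal containing $b$, Nakayama's lemma shows that $u$ is a surjection
between free modules of rank $n$, hence an isomorphism. By Lemma
\ref{power}, $N\cong C(b^n,m)\cong M$. \qed

\section{Reflexive modules over a nodal threefold}
The finite resolution was used only to make $M/bM$ stably free. Here is
an example showing that the theorem fails without it. Let
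$$R=k[x,y,z,w]/(xy-zh),\qquad h=z+w^2-1.$$
This is a three-dimensional domain, singular only at
$p_\pm=(0,0,0,\pm1)$, and hence normal. The height one prime $L=(x,z)$
is reflexive, and invertible away from $p_\pm$. So, for $n\geq3$, the
module $M=L^{\oplus n}$ satisfies all the other hypotheses of Theorem
\ref{main}.

Let $m=(x,z,0,\ldots,0)\in M$. Multiplication by $h/x=y/z$ maps $L$ into
$R$, so $O(m)$ contains $h-z=w^2-1$. Thus $(w,m)$ is unimodular and
$R\oplus C(w,m)\cong R\oplus M$. Suppose that $C(w,m)\cong M$. Then some
automorphism $\sigma$ of $R\oplus M$ sends $(1,0)$ to $(w,m)$.

Let $X$ be the blow-up of $L$ and put $t=z/x=y/h$. The two charts of $X$
have coordinate rings
$$R[t]=k[x,w,t],\qquad R[t^{-1}]=k[y,w,t^{-1}].$$
So $t$ defines a locally trivial fibration $\pi:X\to\PP^1$ in affine
planes, with $L\cO_X\cong\pi^*\cO(1)$. The fibres of $X$ over $p_\pm$
give two sections $s_\pm$ of $\pi$.

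We quote two results of Quillen. First, a flat map of smooth varieties
whose fibres are affine spaces induces an isomorphism on $K_1$
\cite[\S7, Proposition 4.1]{Q73}. So $s_+^*=s_-^*$ on $K_1(X)$, both
being inverse to $\pi^*$. Second, $K_1(\PP^1)=k^*\times k^*$, the
factors being given by the scalar automorphisms of $\cO$ and of $\cO(1)$
\cite[\S8, Theorem 2.1]{Q73}.

Pulling $\sigma$ back to $X$ and dividing by torsion, we get an
automorphism of $\cO_X\oplus\pi^*\cO(1)^{\oplus n}$ with upper left
entry $w$. Let $\xi\in K_1(X)$ be its class. The restriction of this
automorphism along $s_\pm$ is block triangular, since
$\Hom(\cO(1),\cO)=0$ on $\PP^1$. The first coordinate of $s_\pm^*\xi$ is
therefore $w(p_\pm)=\pm1$. This contradicts $s_+^*\xi=s_-^*\xi$, and so
$M$ is not cancellative.

\end{document}
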